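\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{defn*}{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Conullity two and finite volume]{Conullity two and finite volume:\\
a short proof of the Florit--Ziller theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Florit and Ziller proved that a complete manifold with finite volume and
conullity at most two is a geometric graph manifold exactly when its set of
nonflat points has a dense and locally finite extension. We give a short
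proof of this, and of the splitting theorem on which it rests. Geodesic
loops and the inverse function theorem replace the holonomy estimates, and
the Ricci identity replaces the moving frame computation.
\end{abstract}
\maketitle

Let $M^n$, $n\ge3$, be a connected Riemannian manifold with curvature tensor
$R$, and put $k=n-2$. The vectors $X\in T_pM$ with $R(X,\cdot)=0$ form the
{\it nullity} at $p$. One says that $M^n$ has conullity at most two, or is
{\it CN2}, if this space always has dimension at least $k$. On the open set
$V$ of nonflat points the nullity is then a smooth distribution $\Gamma$ of
rank exactly $k$, with flat totally geodesic leaves \cite{ck}. If $M^n$ is
complete, so are these leaves \cite{ma}.

The model is a {\it twisted cylinder} $(L\times\R^k)/G$. Here $L$ is a
connected, possibly incomplete, surface, and
$G\subset\Iso(L)\times\Iso(\R^k)$ acts freely and properly discontinuously.
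The first of the two theorems of Florit and Ziller \cite{fz} reproved here
is the following.

\begin{main}\label{A}
Let $M^n$ be complete and CN2. If a connected component of $V$ has finite
volume, then $\Gamma$ is parallel on it, and it is isometric to a twisted
cylinder.
\end{main}

In dimension three the local splitting goes back to Sekigawa \cite{se} and
to Schmidt and Wolfson \cite{sw}. In \cite{fz}, Theorem~\ref{A} is combined
with \cite{sz} to obtain Nomizu's conjecture in finite volume.

The second theorem says when the cylinders fit together as they do in
Gromov's graph manifolds \cite{gr}. We use the terminology of \cite{fz}, in
the precise form given in Section~4 there.

\begin{defn*}
$M^n$ is a {\it geometric graph manifold} if it contains a locally finite
family of disjoint compact flat totally geodesic hypersurfaces, such that
every component of the complement is a twisted cylinder.

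An {\it extension} of $V$ is an open set $W\supset V$ together with a
parallel distribution of rank $k$, with complete flat leaves, that restricts
to $\Gamma$ on $V$. We denote this distribution by $\Gamma$ too. The set $W$
is {\it locally finite} if each $p\in\partial W$ has arbitrarily small open
neighborhoods meeting $W$ in at most $m(p)<\infty$ components. It is
{\it full} if it is dense and locally finite.
\end{defn*}

\begin{main}\label{B}
A complete CN2 manifold of finite volume is a geometric graph manifold if
and only if $V$ has a full extension. This applies in particular when $V$ is
full.
\end{main}

The hard step in Theorem~\ref{B} is to show that $\Gamma$ has at least two
limits at each boundary point of a maximal full extension. In \cite{fz} this
takes a holonomy estimate, an adapted transversal surface, and surgery on
curves in planar domains with irregular boundary. We need none of these.
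Finite volume forces each cylinder either to have compact leaves or to be
generated by a surface of revolution. In the first case $\Gamma$ is spanned
by the initial vectors of geodesic loops without conjugate points. Such
loops continue smoothly across the boundary, however irregular it is. In the
second case the boundary is regular from the start. The step that follows,
convexity, is the ruled hypersurface argument of \cite{fz}, which we
reproduce. After it, all that remains is to tile a vector space by finitely
many wedges.

For Theorem~\ref{A} we use, as \cite{sw} and \cite{fz} do, the Riccati
equation for Rosenthal's splitting tensor \cite{ro} and the effect of the
nullity flow on volume. Brooks \cite{br} observed, in a four-dimensional
setting, that by Poincar\'e recurrence a function constant along the nullity
is also constant along the image of the splitting tensor. We prove this for
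all tensor fields. The symmetry of one second derivative then finishes the
proof, with no adapted frame and no cases.

Section~\ref{ex} has two examples, and Section~\ref{dr} proves the version
of de Rham's theorem that we need. Sections~\ref{nf} and~\ref{gm} prove
Theorems~\ref{A} and~\ref{B}. No result of \cite{fz} is assumed.

\section{Examples}\label{ex}

These variations on the examples in \cite[Section 1]{fz} are not used in the
proofs.

\medskip
{\bf 1.} {\it Two kinds of cylinders.}
Take orthonormal linear coordinates $(s,w)$ on the universal cover of a flat
torus $T^2$. Give $T^2\times I$ the metric $f(t)^2ds^2+dw^2+dt^2$, where
$f>0$ is nonconstant and equals $1$ near the ends of the interval $I$. This
is a twisted cylinder whose leaves are the $w$-lines. Depending on their
slope, they are closed or dense in the tori $T^2\times\{t\}$. These are the
two types in Lemma~\ref{types}. Stacking finitely many such blocks with
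different slopes gives a geometric graph metric on $T^3$.

\medskip
{\bf 2.} {\it Extensions must be parallel.}
Now stack infinitely many blocks accumulating at one torus. Let their slopes
be distinct and converge rapidly, and let $f\to1$ rapidly in $C^\infty$. By
turning the lines smoothly in the flat parts, we can foliate all of $T^3$ by
complete geodesics tangent to the nullity. A parallel extension, however,
omits a point between any two nonflat tori with different slopes. Its
complement thus has infinitely many components, so by Section~\ref{gm} this
is not a geometric graph manifold. Hence Theorem~\ref{B} would fail if
extensions were only required to be totally geodesic.

\section{Parallel flat foliations}\label{dr}

The following is known, see \cite{pr} and \cite[Section 2]{fz}. Flatness of
the leaves allows a quick proof.

\begin{prop}\label{derham}
Let $Z^n$ be a connected, possibly incomplete, Riemannian manifold. Let
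$\Gamma$ be a parallel distribution of rank $k$ on $Z$, contained in the
nullity and with complete leaves. Then $Z$ is a twisted cylinder
$(L\times\R^k)/G$, with $\Gamma$ tangent to the factor $\R^k$.
\end{prop}

\begin{proof}
On the universal cover $\tilde Z$ the flat bundle $\Gamma$ has a parallel
orthonormal frame $T_1,\dots,T_k$. Each $T_a$ is the gradient of a function
$h_a$. The $T_a$ are commuting Killing fields, and they are complete because
the leaves are. So they generate an isometric action of $\R^k$, and
$h=(h_1,\dots,h_k)$ satisfies $h(w\cdot p)=h(p)+w$. With $L=h^{-1}(0)$, the
map $(p,w)\mapsto w\cdot p$ is therefore a diffeomorphism
$L\times\R^k\to\tilde Z$. It is an isometry, since the $T_a$ are invariant,
orthonormal and normal to $L$. Deck transformations preserve $\Gamma$, and
hence the splitting.
\end{proof}

\section{The nullity on the set of nonflat points}\label{nf}

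In this section we prove Theorem~\ref{A}. We work on a component $V_0$ of
$V$ with finite volume.

Call a tensor field $S$ {\it leafwise parallel} if $\nabla_TS=0$ for all
$T\in\Gamma$. The orthogonal projection $P$ onto $\Gamma$ is an example,
since the leaves are totally geodesic. For a section $T$ of $\Gamma$, the
{\it splitting tensor} is
$$
C_TX=-(\nabla_XP)T=-(I-P)\nabla_XT .
$$
It vanishes for $X\in\Gamma$ and takes values in the plane $\Gamma^\perp$.

\begin{lem}\label{rec}
If $S$ is leafwise parallel, then so is $\nabla S$, and
$\nabla_{C_TX}S=0$ for all $T\in\Gamma$ and all $X$.
\end{lem}

\begin{proof}
Since $R(T,X)=0$, the Ricci identity gives
\begin{equation}\label{ricci}
\nabla^2_{T,X}S=\nabla^2_{X,T}S=-\nabla_{\nabla_XT}S=\nabla_{C_TX}S .
\end{equation}
So it suffices to show that the right hand side vanishes.

Let $\Sigma$ be the unit sphere bundle of $\Gamma$ over $V_0$. As the leaves
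are complete, the geodesic flow restricts to a complete flow $\phi_t$ on
$\Sigma$. Let $\gamma$ be the geodesic with initial vector $v\in\Sigma$. In
a parallel frame along $\gamma$, write $C(t)=C_{\gamma'(t)}$, and let $Q(t)$
be the linear map $X\mapsto\nabla_XS$ at $\gamma(t)$. Then \eqref{ricci}
reads $Q'=QC$, and for $S=P$ it yields $C'=C^2$. Hence
\begin{equation}\label{sol}
C(t)(I-tC_v)=C_v,\qquad Q(t)(I-tC_v)=Q(0)\qquad\text{for all }t\in\R .
\end{equation}
Indeed, the difference $Y$ of the two sides of the first equation solves
$Y'=CY$ with $Y(0)=0$, and then $Q(t)(I-tC_v)$ has derivative zero. The
first equation shows that $I-tC_v$ is injective. So, with
$\delta(v)=\det(C_v|_{\Gamma^\perp})$,
$$
j_t(v):=\det(I-tC_v)=1-t\tr C_v+t^2\delta(v)>0\qquad\text{for all }t\in\R .
$$
In particular $\delta\ge0$.

Give $\Sigma$ the finite measure obtained from the volume of $V_0$ and the
standard measure on the fibers. The leaves are flat, so $\Gamma$ has local
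orthonormal frames $T_a$ that are leafwise parallel. In the resulting
trivialization of $\Sigma$, the generator of $\phi_t$ at $(p,c)$ is
$(\sum c_aT_a(p),0)$. Its divergence at $v$ is therefore $-\tr C_v$. By
\eqref{sol} we have $(\log j_t)'=-\tr C(t)$, so $j_t$ is the Jacobian of
$\phi_t$. Thus
$$
2\vol\Sigma=\int_\Sigma(j_1+j_{-1})=2\vol\Sigma+2\int_\Sigma\delta .
$$
We get $\delta=0$, and then $\tr C_v=0$ because $j_t>0$.

It follows that $\phi_t$ preserves the measure and that $C_v^2=0$. So
\eqref{sol} becomes $Q(t)=Q(0)+t\,Q(0)C_v$. By Poincar\'e recurrence, for
almost every $v$ the norm $|Q(t)|=|\nabla S|(\gamma(t))$ does not tend to
infinity. Hence $Q(0)C_v=0$ for almost every $v$, and for every $v$ by
continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Proposition~\ref{derham} it suffices to show that $\nabla P=0$. Suppose
not, and work on the open set where $\nabla P\ne0$. Let $D$ be the span of
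$\Gamma$ and all the vectors $C_TX$. Since $\nabla_XP$ is symmetric and
interchanges $\Gamma$ and $\Gamma^\perp$, at each point some $C_TX$ is
nonzero. So $\dim D\ge n-1$. Lemma~\ref{rec}, applied to $P$ and then to
$\nabla P$, gives
$$
\nabla_YP=0\quad\text{and}\quad\nabla^2_{Y,X}P=0
\qquad\text{for all }Y\in D\text{ and all }X .
$$
By the first equation, $D$ is the kernel of $Y\mapsto\nabla_YP$ and is a
smooth hyperplane field. Each $R(X,Y)$ is skew and kills $\Gamma$, so it
commutes with $P$. Hence $\nabla^2P$ is symmetric, and for a section $Y$ of
$D$,
$$
\nabla_{\nabla_XY}P=-\nabla^2_{X,Y}P=-\nabla^2_{Y,X}P=0 .
$$
Thus $D$ is parallel. A local unit normal to $D$ is then parallel too, so it
lies in the nullity $\Gamma\subset D$. This is absurd.
\end{proof}

\section{The complement of a maximal extension}\label{gm}

We now prove Theorem~\ref{B}, so $M^n$ is complete, CN2 and of finite
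volume. Enlarging a dense open set cannot increase the number of components
in which it meets a given open set. Hence an open set containing a full one
is full.

This settles one implication. In a geometric graph manifold the union of the
cylinders is full, since each hypersurface has two local sides. Their
Euclidean factors lie in the nullity, so they agree with $\Gamma$ at nonflat
points. By Theorem~\ref{A}, adding $V$ to this union gives a full extension.

For the converse, let $W_0$ be a full extension. The distribution of any
extension lies in the nullity, because $R=0$ off $V$. So by
Proposition~\ref{derham} the components of any extension are twisted
cylinders. We first enlarge $W_0$ as far as possible.

\begin{lem}\label{max}
There is a full extension $W\supset W_0$ with the following property.
\begin{itemize}
\item[$(*)$] If $U$ is open and $\Gamma|_{U\cap W}$ extends to a smooth
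distribution on $U$, then $U\subset W$.
\end{itemize}
\end{lem}

\begin{proof}
Let $W$ be the union of all open sets $U$ to which $\Gamma|_{U\cap W_0}$
extends smoothly. By density these distributions agree on overlaps, are
parallel, and lie in the nullity. Only completeness of the leaves needs
proof. For this we show that $\exp_yv\in W$ whenever $y\in W$ and
$v\in\Gamma(y)$.

Extend $v$ to a parallel section $T$ of $\Gamma$ on a neighborhood $U$ of
$y$, and put $\varphi(z)=\exp_zT(z)$. On $U\cap W_0$ this smooth map is
locally induced by translations of $\R^k$. There it is a local isometry into
$W_0$ that preserves $\Gamma$. By continuity $d\varphi_y$ is an isometry, so
we may assume that $\varphi$ is a diffeomorphism onto an open set. The
smooth distribution $\varphi_*\Gamma$ agrees with $\Gamma$ on
$\varphi(U\cap W_0)$, which is dense in $\varphi(U)$. Hence
$\varphi(U)\subset W$.
\end{proof}

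Put $F=M\setminus W$. If $F$ is empty, then $M^n$ is a twisted cylinder and
we are done. So assume $F\neq\emptyset$, and let $\rho$ be the distance to
$F$. A {\it limit plane} at $x\in F$ is a limit of spaces $\Gamma(y_j)$ with
$y_j\in W$ and $y_j\to x$. By density, every $x\in F$ has one.

\begin{lem}\label{lim}
Let $\mu$ be a limit plane at $x\in F$.
\begin{itemize}
\item[a)] We have $\exp_x(\mu)\subset F$, and $\exp_x\colon T_xM\to M$ is
nonsingular at every $v\in\mu$.
\item[b)] Suppose that $\sigma(t)=\exp_x(tu)$ lies in $W$ for $0<t\le1$, and
that $\Gamma(\sigma(t))\to\mu$ as $t\to0$. Then $\exp_x(tu+w)\in W$ for all
$0<t\le1$ and $w\in\mu$.
\end{itemize}
\end{lem}

\begin{proof}
a) The geodesic with initial vector $v\in\mu$ is a limit of geodesics
tangent to $\Gamma$. So it is tangent to the nullity, and has no conjugate
points. If it met $W$, it would be tangent to $\Gamma$ there. It would then
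lie in a complete leaf, whereas $x\notin W$.

b) The parallel translate $w(t)$ of $w$ along $\sigma$ lies in $\Gamma$ for
$t>0$. For $0<\e<t$ the product structure gives
$$
\exp_{\sigma(\e)}\big((t-\e)\sigma'(\e)+w(\e)\big)=\exp_{\sigma(t)}w(t).
$$
The right hand side is a point of $W$ independent of $\e$. Let $\e\to0$.
\end{proof}

Finite volume enters through the next lemma, an elementary instance of the
description of leaf closures in Riemannian foliations \cite{mo}. Its proof
uses two classical facts. First, the isometry group of a connected
Riemannian manifold, complete or not, is a Lie group acting properly
\cite{kn}. Second, a complete flat manifold of finite volume is compact, and
by Bieberbach's theorem its deck group contains a lattice of translations
\cite[Chapter 3]{wo}.

\begin{lem}\label{types}
Each component $Z=(L\times\R^k)/G$ of $W$ is of at least one of the
following types.
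\begin{itemize}
\item[I.] $G$ contains a lattice $\Lambda_Z$ of translations of $\R^k$ that
acts trivially on $L$.
\item[II.] For some $r>0$, the set $Z\cap\{\rho\le r\}$ consists of one or
two collars $N\times(0,r]$, with $N$ compact and connected. The universal
cover of a collar is $\R\times\R^k\times(0,r]$, with metric
$$
f(t)^2ds^2+|dw|^2+dt^2,\qquad t=\rho .
$$
Here $\Gamma$ is tangent to $\R^k$, and each leaf is dense in its level
$N\times\{t\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $G_0$ and $G_1$ be the kernel and image of $G\to\Iso(L)$. If $G_1$ is
discrete, some disc $D\subset L$ is disjoint from its images under
$G_1\setminus\{1\}$. Then $D\times(\R^k/G_0)$ embeds isometrically in $Z$.
So $\R^k/G_0$ has finite volume, and $Z$ is of type I.

Otherwise the closure of $G_1$ contains a nontrivial one-parameter group
$\psi_s$, with Killing field $\xi$. Call a maximal unit speed geodesic
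$\sigma$ of $L$ a {\it meridian} if the constant
$\langle\xi,\sigma'\rangle$ is zero. Through a point where $\xi\ne0$ there
is exactly one meridian, up to parametrization. At a zero of $\xi$, the
rotations $\psi_s$ permute the meridians transitively. So the sets swept out
by meridians under $\psi_s$ are open, cover $L$, and are pairwise equal or
disjoint. Hence all meridians are images of a single one,
$\sigma\colon(a,b)\to L$.

The lift of $\rho$ to $L\times\R^k$ is the least length of an inextendible
geodesic issuing from the point. It is thus invariant under all isometries,
in particular under $\psi_s$ and under translations of $\R^k$. By the first
variation formula, a shortest segment to $F$ starts orthogonally to their
orbits, and so lifts to part of a meridian. Therefore
$$
\rho(\psi_s\sigma(\tau),w)=\min\{\tau-a,\ b-\tau\}.
$$

Along $\sigma$ the field $\xi$ is a nontrivial Jacobi field. Its projection
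to $M^n$ continues past each finite end of $\sigma$, so its zeros do not
accumulate there. Hence, where $\rho$ is small, $(s,w,\rho)$ are local
coordinates on $Z$ in which the metric has the stated form, with $f=|\xi|$.
The levels of $\rho$ in this part of $Z$ are flat hypersurfaces, closed in
$M^n$, with at most two components. The gradient flow of $\rho$ identifies
them with one another. The leaves are dense in these components because
$\psi_s\in\overline{G_1}$. Finally, by the coarea formula one of these
levels has finite volume, and so is compact.
\end{proof}

We come to the main step.

\begin{prop}\label{two}
At every point of $F$ there are at least two limit planes.
\end{prop}

\begin{proof}
Suppose that $\mu$ is the only limit plane at $x\in F$. We will extend
$\Gamma$ smoothly to a neighborhood of $x$, contradicting $(*)$. Call a
component of $W$ {\it adjacent} if its closure contains $x$. By local
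finiteness there are finitely many adjacent components, and they contain all
points of $W$ near $x$.

Let $y_j\to x$ in a component $Z$ of type I. Lifting $y_j$ to $L\times\R^k$
gives a linear isometry $A_j\colon\R^k\to\Gamma(y_j)$ such that
$\exp_{y_j}\circ A_j$ is $\Lambda_Z$-periodic. A subsequence converges to a
linear isometry $A\colon\R^k\to\mu$, and
$$
A\Lambda_Z\subset\Lambda:=
\{v\in\mu:\ \exp_x(u+v)=\exp_xu\ \text{ for all }u\in\mu\}.
$$
The group $\Lambda$ is discrete, since $\exp_x$ is injective near $0$. So if
some adjacent component is of type I, then $\Lambda$ is a lattice in $\mu$
and $\exp_x(\mu)$ is compact.

\smallskip
{\it Case 1: all adjacent components are of type I.}
The index of $A\Lambda_Z$ in $\Lambda$ is a ratio of covolumes, so it
depends only on $Z$. Let $d$ be the product of these finitely many indices,
and choose a basis $v_1,\dots,v_k$ of $\mu$ in $d\Lambda$. Then
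$v_a\in A\Lambda_Z$ for every $Z$ and $A$ as above.

Consider the map $TM\to M\times M$ that sends $v\in T_yM$ to $(y,\exp_yv)$.
It takes $v_a$ to $(x,x)$, and is a local diffeomorphism at $v_a$ by
Lemma~\ref{lim}\,a). Let $T_a(y)$ be the image of $(y,y)$ under the local
inverse. Thus $T_a(y)$ is the only vector in $T_yM$ near $v_a$ with
$\exp_yT_a(y)=y$. The fields $T_1,\dots,T_k$ are smooth and linearly
independent on a neighborhood of $x$.

Any sequence $y_j\to x$ in $W$ has a subsequence that lies in one component
$Z$ and satisfies $A_j\to A$. The vectors $A_jA^{-1}v_a\in\Gamma(y_j)$
converge to $v_a$. They exponentiate to $y_j$, since
$A^{-1}v_a\in\Lambda_Z$. So they equal $T_a(y_j)$ for large $j$. As the
sequence was arbitrary, the $T_a$ span $\Gamma$ at all points of $W$ near
$x$. Their span is the required extension.

\smallskip
{\it Case 2: some adjacent component is of type II.}
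Prolonging the $t$-geodesics extends each collar to a smooth map
$E\colon N\times\R\to M$ with $E(N\times\{0\})\subset F$. By compactness of
$N$, some collar has a point $z$ with $E(z,0)=x$. Consider any such collar
and point, and center the coordinates $(s,w)$ at $z$. The Jacobi field
$\partial_sE$ has length $f(t)$, so $f$ has a limit $f(0)$.

Suppose that $f(0)=0$. Then $E(s,0,0)=x$ for all $s\in\R$, and the unit
vector $\partial_tE(s,0,0)$ lies in the plane $\mu^\perp$. As $s$ varies it
moves with constant speed $\lim_{t\to0}f(t)/t$. This speed is not zero,
because the Jacobi field is nontrivial. So every geodesic leaving $x$
orthogonally to $\mu$ runs in $W$ for distance $r$. By Lemma~\ref{lim}\,b),
so does every geodesic leaving $x$ in a direction not in $\mu$. Since
$\exp_x(\mu)\subset F$, radial parallel transport of $\mu$ extends $\Gamma$
smoothly near $x$.

We may therefore assume that $f(0)\ne0$ for all such collars. Then $E$ is a
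local diffeomorphism at $(z,0)$. The image of $\{t=0\}$ is locally a
hypersurface $H\subset F$ through $x$. We call the local image of $\{t>0\}$
a {\it side}; on it $\Gamma$ is smooth up to $H$. The points $E(0,w,0)$ lie
in $\exp_x(\mu)$, so by density of the leaves the closure of $\exp_x(\mu)$
contains $H$. As $k<n-1$, the set $\exp_x(\mu)$ cannot itself contain $H$,
so it is not compact. Hence no adjacent component is of type I. By
compactness of the manifolds $N$, finitely many sides then cover $W$
near $x$.

Near $x$, two sides either coincide or are disjoint, since neither meets the
hypersurface that bounds the other. Each fills a half-space to first order,
so there are at most two. Since $W$ is dense, there are exactly two, and
they are bounded by the same $H$. The two boundary values of $\Gamma$ are
parallel along $H$ and equal at $x$, so they agree on $H$ near $x$. Parallel
transport of this common value along the geodesics normal to $H$ extends
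$\Gamma$ smoothly.
\end{proof}

The next lemma is the convexity argument of \cite[Section 4]{fz}.

\begin{lem}\label{seg}
If geodesics $\sigma_j\colon[0,1]\to W$ converge to a geodesic $\sigma$ with
$\sigma(0)\in W$, then $\sigma([0,1))\subset W$.
\end{lem}

\begin{proof}
Suppose that $\sigma$ first meets $F$ at $x=\sigma(t_0)$, with $0<t_0<1$.
Let $\mu$ be the parallel translate of $\Gamma(\sigma(0))$ to $x$, and put
$u=-t_0\sigma'(t_0)$. By the two parts of Lemma~\ref{lim}, no limit plane at
$x$ contains a vector $tu+w$ with $t\ne0$ and $w\in\mu$. In particular
$u\notin\mu$. By Proposition~\ref{two}, some limit plane contains a vector
$v\notin\mu$, and then $v$ is transversal to the hyperplane $\R u\oplus\mu$.

Near $x$, the hypersurface ruled by the parallel translates of $\mu$ along
$\sigma$ thus meets the geodesic $\exp_x(\R v)$ transversally. This
hypersurface is a $C^1$ limit of those ruled by the leaves through
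$\sigma_j$. So these meet the geodesic too, for large $j$. But they lie in
$W$, and the geodesic lies in $F$.
\end{proof}

Since the components of $W$ are twisted cylinders, the following completes
the proof of Theorem~\ref{B}.

\begin{theorem}\label{wall}
$F$ is a properly embedded flat totally geodesic hypersurface, and its
components are compact. The limits of $\Gamma$ from its two local sides are
distinct.
\end{theorem}

\begin{proof}
Let $B$ be a small strongly convex ball centered at $x\in F$, and write
$[q,y]$ for geodesic segments in $B$. Fix $q$ in a component of $W\cap B$.
The set of $y$ in this component with $[q,y]\subset W$ is open, and it is
closed by Lemma~\ref{seg}. So the components of $W\cap B$ are convex. By
local finiteness we can shrink $B$ so that there are only finitely many,
$W_1,\dots,W_m$, all with $x$ in their closure.

Let $q\in W_i$, and let $y\to x$ in $W_i$. Then $[q,x)\subset W_i$ by
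Lemma~\ref{seg}. Moreover, $\Gamma(y)$ is the parallel translate of
$\Gamma(q)$ along $[q,y]$, so it converges to the translate along $[q,x]$.
This limit $\mu_i$ does not depend on $q$. Thus $\Gamma=\Gamma_i$ on $W_i$,
where $\Gamma_i$ is the smooth distribution on $B$ given by radial parallel
transport of $\mu_i$. By Proposition~\ref{two} the $\mu_i$ are not all
equal, so $m\ge2$.

\smallskip
{\it Each $W_i$ is a wedge.}
Identify $B$ with a ball in $T_xM$ by $\exp_x$, and let
$K_i=\R_{>0}\cdot W_i$. Since $[q,x)\subset W_i$ for all $q\in W_i$, these
connected open cones are disjoint. So $K_i\cap B\cap W=W_i$, and $(*)$
applied to $\Gamma_i$ gives $K_i\cap B=W_i$. Let $u\in W_i$ and $w\in\mu_i$.
For small $t>0$, the straight segment from $tu$ to $t(u+w)$ lies in $W$ by
Lemma~\ref{lim}\,b), and hence in $W_i$. Therefore $K_i+\mu_i=K_i$. So $K_i$
is the product of $\mu_i$ with an open sector in the plane $\mu_i^\perp$.
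The angle of the sector is less than $2\pi$, as $m\ge2$.

\smallskip
{\it Each wedge contains a half-space.}
Fix $i$, and choose $v\in\mu_i\cap B$ outside every $\mu_j\ne\mu_i$. Then
$v\in\overline{K_i}$, so $v$ lies in no other $K_j$. Take a small Euclidean
ball $B'\subset B$ centered at $v$. Each $K_j$ with $\mu_j\ne\mu_i$ either
misses $B'$ or meets it in an open half-ball. The latter happens for at most
one $j$, since two disjoint half-balls would leave no room for $K_i$. So
some open half-ball $B''$ of $B'$ meets $K_i$ but no $K_j$ with
$\mu_j\ne\mu_i$. Then $\Gamma=\Gamma_i$ on $B''\cap W$, and $(*)$ gives
$B''\subset W$. By connectedness $B''\subset K_i$. As $K_i$ is invariant
under dilations and under translation by $-v$, it contains an open
half-space.

\smallskip
Consequently $m=2$ and $\mu_1\ne\mu_2$, and $K_1,K_2$ are the two sides of
the hyperplane $\mu_1+\mu_2$. In normal coordinates at any of its points,
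the closed set $F$ is thus a hyperplane. So $F$ is a properly embedded
totally geodesic hypersurface, and in particular its components form a
locally finite family. It is flat because $F\cap V=\emptyset$. The one-sided
limits $\Gamma_i|_F$ of $\Gamma$ are parallel along $F$, by continuity.

\smallskip
{\it The components are compact.}
Let $Z$ be a component of $W$, and let $\mu\subset T_yM$ range over the
limit planes obtained from $Z$. The sets $\exp_y(\mu)$ have uniformly
bounded diameter. In type I, the diameter of $\R^k/\Lambda_Z$ is a bound. In
type II, they lie in $\overline Z\cap F$, which is the union of one or two
compact sets $E(N\times\{0\})$.

Now let $H$ be the component of $F$ through $x$, and let $Z_2$ be the
component of $W$ containing $W_2$. The manifold $H$ is complete and flat,
with $T_xH=\mu_1+\mu_2$. So every point of $H$ is reached from $x$ by a
geodesic tangent to $\mu_1$, followed by a geodesic tangent to the parallel
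translate of $\mu_2$. This translate is again a limit plane obtained from
$Z_2$. Hence $H$ is bounded in $M^n$. Being closed, it is compact.
\end{proof}

\begin{rem*}
The last theorem of \cite{fz} also asserts, with no volume hypothesis, that
the complement of a maximal full extension is a union of complete flat
totally geodesic hypersurfaces. That assertion is not part of
Theorems~\ref{A} and~\ref{B}. We do not recover it, since
Lemma~\ref{types} needs finite volume.
\end{rem*}

\begin{thebibliography}{999}

\bibitem[Br]{br} T. G. Brooks,
{\it Non-negative curvature and conullity of the curvature tensor}.
arXiv:1903.07582.

\bibitem[CK]{ck} S. S. Chern and N. H. Kuiper,
{\it Some theorems on the isometric imbedding of compact Riemann manifolds
in Euclidean space}. Ann. of Math. {\bf 56} (1952), 422--430.

\bibitem[FZ]{fz} L. Florit and W. Ziller,
{\it Manifolds with conullity at most two as graph manifolds}.
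Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 53} (2020), 1313--1333.
arXiv:1611.06572.

\bibitem[Gr]{gr} M. Gromov,
{\it Manifolds of negative curvature}.
J. Diff. Geom. {\bf 13} (1978), 223--230.

\bibitem[KN]{kn} S. Kobayashi and K. Nomizu,
{\it Foundations of differential geometry, I}. Interscience, 1963.

\bibitem[Ma]{ma} R. Maltz,
{\it The nullity spaces of curvature-like tensors}.
J. Diff. Geom. {\bf 7} (1972), 519--523.

\bibitem[Mo]{mo} P. Molino,
{\it Riemannian foliations}. Progr. Math. {\bf 73}, Birkh\"auser, 1988.

\bibitem[PR]{pr} R. Ponge and H. Reckziegel,
{\it Twisted products in pseudo-Riemannian geometry}.
Geom. Dedicata {\bf 48} (1993), 15--25.

\bibitem[Ro]{ro} A. Rosenthal,
{\it Riemannian manifolds of constant nullity}.
Michigan Math. J. {\bf 14} (1967), 469--480.

\bibitem[SW]{sw} B. Schmidt and J. Wolfson,
{\it Three-manifolds with constant vector curvature}.
Indiana Univ. Math. J. {\bf 63} (2014), 1757--1783.

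\bibitem[Se]{se} K. Sekigawa,
{\it On some 3-dimensional complete Riemannian manifolds satisfying
$R(X,Y)\cdot R=0$}. Tohoku Math. J. {\bf 27} (1975), 561--568.

\bibitem[Sz]{sz} Z. I. Szab\'o,
{\it Structure theorems on Riemannian spaces satisfying $R(X,Y)\cdot R=0$,
II. Global versions}. Geom. Dedicata {\bf 19} (1985), 65--108.

\bibitem[Wo]{wo} J. A. Wolf,
{\it Spaces of constant curvature}. 6th ed., AMS Chelsea, 2011.

\end{thebibliography}
\end{document}
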